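\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}

\title[Oscillating cohomology]{Oscillation of asymptotic cohomology
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $Y$ be a projective variety of dimension $n$ and $L$ a Cartier divisor
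on $Y$. In every characteristic the sequence $n!\,h^0(Y,mL)/m^n$ converges,
and its limit is the volume of $L$ \cite{LM,Cut}. When $L$ is not nef, the
higher cohomology of $mL$ may also grow like $m^n$. To measure this,
K\"uronya \cite{Kur} introduced the {\em asymptotic cohomological functions}
$$\widehat{h}^i(Y,L)=\limsup_{m\ra\infty}\frac{h^i(Y,mL)}{m^n/n!}.$$
They extend to continuous homogeneous functions on the real N\'eron--Severi
space \cite{Kur}, and they detect ampleness \cite{dFKL}. These results were
first proved over the complex numbers and are now available over arbitrary
fields \cite{BGJKM,Mur}. The definition uses an upper limit because of a
question that has accompanied the theory from the start:

\begin{ques}
Does $h^i(Y,mL)/m^n$ converge for all $Y$, $L$, and $i$?
\end{ques}

It does for $i=0$ and, by duality, for $i=n$. The Riemann--Roch theorem then
gives convergence on curves and surfaces. Convergence is also known on abelian
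varieties and complex flag varieties \cite{Kur}, and on toric varieties
\cite{HKP}.

We show that the answer is negative in every characteristic $p>0$, and we
describe what happens instead. There is always a continuous function
$\varphi:\bR/\bZ\ra\bR_{\ge 0}$, the {\em profile} of $L$ in degree $i$,
such that
$$h^i(Y,mL)=\varphi(\log_p m)\,m^n+O(m^{n-1}).$$
The limit exists exactly when the profile is constant. For each $p$ we
\begin{itemize}
\item find all the line bundles on the flag variety of $\bP^2$ for which
convergence fails; they fill two open cones in the Picard group;
\item deduce that it fails in every degree $0<i<n$ on some birational model
of every variety of dimension $n\ge 3$;
\item prove that, up to scaling, the profiles of smooth fivefolds are dense
among all nonnegative continuous functions on the circle.
\end{itemize}
The general formula is Theorem~\ref{theo:profile}, the counterexample is
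Theorem~\ref{theo:flag}, and the density statement is
Theorem~\ref{theo:dense}. Bigness does not help:
Theorem~\ref{theo:symplectic} shows that convergence fails for a big divisor
on any symplectic fourfold admitting a contraction of a Lagrangian plane.
All our examples depend on the Frobenius morphism, and we prove nothing about
the Question in characteristic zero.

It has long been known that Bott's theorem fails for the flag threefold in
characteristic $p$. Griffith \cite{Gri} determined which line bundles have two
nonzero cohomology groups (see also \cite{And}), and there are recursive
formulas for the characters of these groups \cite{Don,GR}. The two estimates
in Section~\ref{sect:flag} belong to this circle of results; we include direct
proofs, and our contribution there is the asymptotic consequence. The
comparison of $L$ with $pL$ in Section~\ref{sect:frob} is modelled on Monsky's
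proof that Hilbert--Kunz multiplicities exist \cite{Mon}. Limits of cohomology
along Frobenius pullbacks appear in work of Brenner \cite{Bre}, and a
continuous interpolation of such limits underlies Trivedi's Hilbert--Kunz
density function \cite{Tri}.

Section~\ref{sect:frob} constructs the profile of an arbitrary divisor.
Section~\ref{sect:flag} collects what we need about the flag threefold, and
Section~\ref{sect:fail} turns this into counterexamples. In
Section~\ref{sect:dense} we superpose these to approximate a given function.
Symplectic fourfolds are treated in Section~\ref{sect:symplectic}.

\

We work over an algebraically closed field of characteristic $p>0$.
Varieties are integral, and $q$ always denotes a power of $p$.

\section{Frobenius and the growth of cohomology}
\label{sect:frob}

Fix a projective variety $Y$ of dimension $n\ge 1$ and Cartier divisors
$D_1,\ldots,D_r$ on $Y$. For $\xi\in\bR^r$ put $|\xi|=\sum|\xi_j|$. For
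$\xi\in\bZ^r$ and a coherent sheaf $\cF$, write
$$h^i(\cF,\xi)=h^i\Big(Y,\cF\otimes\cO_Y\big(\textstyle\sum\xi_jD_j\big)\Big),
\qquad h^i(\xi)=h^i(\cO_Y,\xi).$$
The first two lemmas are standard (cf.~\cite{Kur,BGJKM}).

\begin{lemm}\label{lemm:bound}
Suppose the support of $\cF$ has dimension at most $d$. There is a constant
$C$ such that, for all $i$ and all $\xi,\eta\in\bZ^r$,
\begin{align*}
h^i(\cF,\xi)&\le C(1+|\xi|)^d,\\
|h^i(\cF,\xi)-h^i(\cF,\eta)|&\le C\,|\xi-\eta|\,(1+|\xi|+|\eta|)^{d-1}.
\end{align*}
\end{lemm}
\begin{proof}
For $d=0$ the number $h^i(\cF,\xi)$ does not depend on $\xi$. For $d>0$,
write $D_j\sim A-B$, where $A$ and $B$ are effective Cartier divisors
containing no associated point of $\cF$. We have exact sequences
$$0\ra\cF\ra\cF(A)\ra\cF(A)|_A\ra 0,$$
$$0\ra\cF(D_j)\ra\cF(A)\ra\cF(A)|_B\ra 0.$$
The sheaves on the right have support of dimension less than $d$. By
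induction, changing one coordinate of $\xi$ by one changes $h^i(\cF,\xi)$ by
$O((1+|\xi|)^{d-1})$. Summing along a shortest lattice path gives the second
inequality, and the case $\eta=0$ gives the first.
\end{proof}

\begin{lemm}\label{lemm:degree}
If $\cF$ has rank $\rho$ at the generic point of $Y$ then
$$h^i(\cF,\xi)=\rho\,h^i(\xi)+O\big((1+|\xi|)^{n-1}\big).$$
If $f:Y'\ra Y$ is a surjective generically finite morphism of projective
varieties then
$$h^i\Big(Y',\textstyle\sum\xi_jf^*D_j\Big)
=\deg(f)\,h^i(\xi)+O\big((1+|\xi|)^{n-1}\big).$$
\end{lemm}
\begin{proof}
Choose an isomorphism between $\cF$ and $\cO_Y^{\oplus\rho}$ over a dense open
subset, and extend its graph to a coherent subsheaf
$\cG\subset\cF\oplus\cO_Y^{\oplus\rho}$. The kernels and cokernels of the two
projections of $\cG$ are supported in dimension less than $n$, so
Lemma~\ref{lemm:bound} gives the first assertion.

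The sheaf $f_*\cO_{Y'}$ has rank $\deg(f)$, and the sheaves $R^jf_*\cO_{Y'}$
with $j>0$ are supported in dimension less than $n$. The second assertion now
follows from the projection formula and the Leray spectral sequence.
\end{proof}

\begin{prop}\label{prop:psi}
For each $i$ there is a continuous function $\psi^i:\bR^r\ra\bR_{\ge 0}$, and
a constant $C$, with the following properties:
\begin{enumerate}
\item $\psi^i(p\xi)=p^n\psi^i(\xi)$ for $\xi\in\bR^r$;
\item $|h^i(\xi)-\psi^i(\xi)|\le C(1+|\xi|)^{n-1}$ for $\xi\in\bZ^r$;
\item $|\psi^i(\xi)-\psi^i(\eta)|\le C|\xi-\eta|\,(|\xi|+|\eta|)^{n-1}$ for
$\xi,\eta\in\bR^r$.
\end{enumerate}
In particular, if $\xi_q\in\bZ^r$ and $\xi_q/q\ra\xi$ as $q\ra\infty$, then
\begin{equation}\label{eqn:limit}
\psi^i(\xi)=\lim_{q\ra\infty}q^{-n}h^i(\xi_q).
\end{equation}
\end{prop}
\begin{proof}
Let $\mathrm{Fr}$ be the absolute Frobenius of $Y$. Since the base field is
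perfect, $\mathrm{Fr}_*\cO_Y$ is coherent of rank $p^n$, and the projection
formula gives $h^i(p\xi)=h^i(\mathrm{Fr}_*\cO_Y,\xi)$. By
Lemma~\ref{lemm:degree},
$$|h^i(p\xi)-p^nh^i(\xi)|\le C_0(1+|\xi|)^{n-1}.$$
Applying this to $q\xi$, we find
$$\left|\frac{h^i(pq\xi)}{(pq)^n}-\frac{h^i(q\xi)}{q^n}\right|
\le\frac{C_0(1+|\xi|)^{n-1}}{q}.$$
The right side is summable over $q=1,p,p^2,\ldots$. Hence
$$\psi^i(\xi):=\lim_{q\ra\infty}q^{-n}h^i(q\xi)$$
exists for $\xi\in\bZ^r$, and it satisfies (1) and (2) there.

Property (1) extends $\psi^i$ uniquely to $\bZ[1/p]^r$. For $\xi,\eta$ in this
group, apply the second inequality of Lemma~\ref{lemm:bound} to $q\xi$ and
$q\eta$, divide by $q^n$, and pass to the limit. This gives (3) on
$\bZ[1/p]^r$. As this group is dense in $\bR^r$, the function extends
continuously and (1) and (3) persist. Finally, (1) and (2) give
$q^{-n}h^i(\xi_q)=\psi^i(\xi_q/q)+O(1/q)$, which proves (\ref{eqn:limit}).
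\end{proof}

\begin{theo}\label{theo:profile}
Let $L$ be a Cartier divisor on a projective variety $Y$ of dimension
$n\ge 1$. For each $i$ there is a unique continuous function
$\varphi:\bR/\bZ\ra\bR_{\ge 0}$ such that
$$h^i(Y,mL)=\varphi(\log_pm)\,m^n+O(m^{n-1}).$$
This function is Lipschitz, and its image is the set of limit points of
$h^i(Y,mL)/m^n$. Thus the sequence converges if and only if $\varphi$ is
constant, and $\widehat{h}^i(Y,L)=n!\max\varphi$.
\end{theo}
\begin{proof}
Apply Proposition~\ref{prop:psi} to $L$ and set
\begin{equation}\label{eqn:profile}
\varphi(s)=p^{-ns}\,\psi^i(p^sL).
\end{equation}
Properties (1), (2), and (3) give periodicity, the asymptotic formula, and the
Lipschitz bound, respectively. For $s\in\bR$ the integers
$m_q=\lfloor p^sq\rfloor$ satisfy $\log_pm_q\ra s$ in $\bR/\bZ$. Therefore
$\varphi(s)$ is the limit of $h^i(Y,m_qL)/m_q^n$. This proves uniqueness and
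shows that each value of $\varphi$ is a limit point. The converse follows from
the compactness of $\bR/\bZ$.
\end{proof}

\section{Line bundles on the flag threefold}
\label{sect:flag}

Let $\cQ=T_{\bP^2}(-1)$ be the universal quotient bundle:
$$0\ra\cO(-1)\ra V\otimes\cO\ra\cQ\ra 0,\qquad \dim V=3.$$
It has rank two and determinant $\cO(1)$, so $\cQ^{\vee}\simeq\cQ(-1)$. The
threefold
$$X=\mathrm{Proj}_{\bP^2}\big(\Sym^{\bullet}\cQ\big)
\subset\check{\bP}^2\times\bP^2$$
is the variety of flags in $\bP^2$. Write $\cO(a,c)$ for the restriction to
$X$ of the line bundle of bidegree $(a,c)$. The canonical bundle is
$\cO(-2,-2)$, and there is an automorphism of $X$ exchanging $\cO(a,c)$ and
$\cO(c,a)$. For $a\ge 0$ we have
$$H^i(X,\cO(a,c))=H^i(\bP^2,(\Sym^a\cQ)(c)),$$
and in particular $H^3(X,\cO(a,c))=0$.

The resolution
$$0\ra\Sym^{a-1}V\otimes\cO(-1)\ra\Sym^aV\otimes\cO\ra\Sym^a\cQ\ra 0$$
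yields the following facts for $a\ge 0$:
\begin{gather}
\chi(X,\cO(a,c))=\tfrac12(a+1)(c+1)(a+c+2),\label{eqn:chi}\\
H^0(X,\cO(a,c))=0\quad\text{if }c<0,\label{eqn:nosections}\\
H^1(X,\cO(a,c))=H^2(X,\cO(a,c))=0\quad\text{if }c\ge 0.\label{eqn:kempf}
\end{gather}

The next two propositions concern bidegrees of opposite signs
(cf.~\cite{Gri,GR}).

\begin{prop}\label{prop:vanish}
Let $N=tq$ with $1\le t\le p$, and let $a\ge 0$. Then
\begin{enumerate}
\item $H^2(X,\cO(a,-b))=0$ if $a\ge N-1$ and $b\le N+1$;
\item $H^1(X,\cO(a,-b))=0$ if $a\le N-1$ and $b\ge N+1$.
\end{enumerate}
\end{prop}
\begin{proof}
The bundle $(\Sym^{N-1}(\cQ^{\vee}))^{\vee}$ consists of the symmetric tensors
in $\cQ^{\otimes(N-1)}$. In a local frame of $\cQ$, its natural map to
$\Sym^{N-1}\cQ$ is diagonal with entries $\binom{N-1}{j}$, $0\le j\le N-1$.
The base-$p$ digits of $N-1$ are $t-1,p-1,\ldots,p-1$, so these entries are
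nonzero by Lucas' theorem. The map is thus an isomorphism, and
$$(\Sym^{N-1}\cQ)^{\vee}\simeq\Sym^{N-1}(\cQ^{\vee})
\simeq(\Sym^{N-1}\cQ)(1-N).$$
Serre duality and (\ref{eqn:nosections}) give
$$H^2\big(\bP^2,(\Sym^{N-1}\cQ)(-N-1)\big)^{\vee}
\simeq H^0\big(\bP^2,(\Sym^{N-1}\cQ)(-1)\big)=0.$$
Under the hypotheses of (1), the bundle $(\Sym^{a-N+1}\cQ)(N+1-b)$ is globally
generated. Multiplication therefore presents $(\Sym^a\cQ)(-b)$ as a quotient
of a direct sum of copies of $(\Sym^{N-1}\cQ)(-N-1)$. Since $H^2$ is right
exact on a surface, (1) follows.

By Serre duality on $X$ and the exchange of the factors,
$$h^1(X,\cO(a,-b))=h^2(X,\cO(b-2,-a-2)).$$
Thus (2) follows from (1).
\end{proof}

\begin{prop}\label{prop:nonvanish}
If $q\le a\le 2q-2$ and $b\ge q+2$ then
$$h^2(X,\cO(a,-b))\ge\tfrac12(2q-1-a)(b-q-1)(q+b-a-2).$$
\end{prop}
\begin{proof}
Let $\cA=\bigoplus_j\cA_j$ be the quotient of $\Sym^{\bullet}\cQ$ by the ideal
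generated by $q$-th powers of local sections of $\cQ$. In a local frame
$x,y$ it is $\cO[x,y]/(x^q,y^q)$. The top piece $\cA_{2q-2}$ is generated by
$x^{q-1}y^{q-1}$. It is the line bundle associated with a character of
$\mathrm{GL}_2$ of degree $2q-2$, so
$$\cA_{2q-2}\simeq(\det\cQ)^{q-1}=\cO(q-1).$$
Put $c=2q-2-a$. The monomial bases show that multiplication
$\cA_a\otimes\cA_c\ra\cA_{2q-2}$ is a perfect pairing. Moreover
$\cA_c=\Sym^c\cQ$, because $0\le c<q$. Dualizing the surjection
$\Sym^a\cQ\ra\cA_a$, we obtain an inclusion
$$(\Sym^c\cQ)(1-q)\simeq\cA_a^{\vee}\hookrightarrow(\Sym^a\cQ)^{\vee}.$$
Serre duality on $\bP^2$ now gives
\begin{align*}
h^2(X,\cO(a,-b))&=h^0\big(\bP^2,(\Sym^a\cQ)^{\vee}(b-3)\big)\\
&\ge h^0(X,\cO(c,b-q-2)).
\end{align*}
The last number is computed by (\ref{eqn:chi}) and (\ref{eqn:kempf}).
\end{proof}

From now on $\psi:\bR^2\ra\bR_{\ge 0}$ denotes the function $\psi^2$ that
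Proposition~\ref{prop:psi} attaches to $\cO(1,0)$ and $\cO(0,1)$.

\begin{coro}\label{coro:psi}
Let $x,y>0$.
\begin{enumerate}
\item If $y\le tp^j\le x$ for some integers $j$ and $t$ with $1\le t\le p$,
then $\psi(x,-y)=0$.
\item If $1<x<2$ and $y>1$, then
$$\psi(x,-y)\ge\tfrac12(2-x)(y-1)(1+y-x)>0.$$
\end{enumerate}
\end{coro}
\begin{proof}
Use (\ref{eqn:limit}) with $a=\lceil qx\rceil$ and $b=\lfloor qy\rfloor$. For
large $q$, Proposition~\ref{prop:vanish} applies in the first case, with
$N=tp^jq$, and Proposition~\ref{prop:nonvanish} applies in the second.
\end{proof}

\section{The limit need not exist}
\label{sect:fail}

\begin{theo}\label{theo:flag}
Let $L=\cO(u,-v)$ be a line bundle on the flag threefold $X$. The following
conditions are equivalent:
\begin{itemize}
\item the sequence $h^1(X,mL)/m^3$ does not converge;
\item the sequence $h^2(X,mL)/m^3$ does not converge;
\item $v\ne 0$ and $\frac12<u/v<2$.
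\end{itemize}
For example, $L=\cO(1,-1)$ satisfies
$$\liminf_{m\ra\infty}\frac{h^i(X,mL)}{m^3}=0,\qquad
\limsup_{m\ra\infty}\frac{h^i(X,mL)}{m^3}\ge\frac1{27}\qquad(i=1,2).$$
\end{theo}
\begin{proof}
Serre duality and Lemma~\ref{lemm:bound} give
$$h^i(X,-mL)=h^{3-i}(X,mL)+O(m^2).$$
So the statement is unchanged if we replace $L$ by $-L$, or exchange the two
factors. We may therefore assume that $u\ge 0\ge v$ or that $u\ge v>0$. In the
first case both sequences are zero by (\ref{eqn:kempf}).

Assume $u\ge v>0$. Then $h^0(X,mL)=h^3(X,mL)=0$, so $h^2(X,mL)-h^1(X,mL)$ is a
polynomial in $m$ of degree at most three. Hence the first two conditions are
equivalent.

Consecutive elements of the set
$$\mathcal{N}=\{tp^j: j\in\bZ,\ 1\le t\le p\}$$
have ratio $(t+1)/t$ for some $1\le t<p$. This is at most $2$. If $u\ge 2v$,
every interval $[\theta v,\theta u]$ with $\theta>0$ meets $\mathcal{N}$. By
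Corollary~\ref{coro:psi}, the profile of $L$ in degree two is identically
zero.

Suppose instead that $v\le u<2v$. Corollary~\ref{coro:psi} gives
\begin{equation}\label{eqn:window}
\psi(u/v,-1)=0,\qquad
\psi(\theta u,-\theta v)>0\quad\text{for }\frac1v<\theta<\frac2u.
\end{equation}
By (\ref{eqn:profile}) the profile is not constant, and
Theorem~\ref{theo:profile} shows that the sequence does not converge.

For $u=v=1$ we have $\psi(\frac32,-\frac32)\ge\frac18$, so the maximum of the
profile is at least $\frac18(\frac32)^{-3}=\frac1{27}$. The profiles in
degrees one and two agree, because $\chi(X,mL)=O(m^2)$.
\end{proof}

The same computation gives profiles with arbitrarily small support.

\begin{coro}\label{coro:bump}
Suppose $0<\frac32v\le u<2v$. The profile of $\cO(u,-v)$ in degree two is
positive on an open arc of $\bR/\bZ$ of length $\log_p(2v/u)$, and vanishes
elsewhere.
\end{coro}
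\begin{proof}
If $\psi(\theta u,-\theta v)\ne 0$, the interval $[\theta v,\theta u]$ lies
strictly between two consecutive elements of $\mathcal{N}$. Their ratio
exceeds $3/2$, so they are $p^j$ and $2p^j$ for some $j$. Thus
$p^j/v<\theta<2p^j/u$. The converse is (\ref{eqn:window}), together with
Proposition~\ref{prop:psi}(1).
\end{proof}

Recall that the limit does exist if $n\le 2$ or $i\in\{0,n\}$. No birational
hypothesis can ensure that it exists in any other case:

\begin{coro}\label{coro:birational}
Let $Y$ be a projective variety of dimension $n\ge 3$. There is a projective
birational morphism $Y'\ra Y$ such that, for each $0<i<n$, the sequence
$h^i(Y',mL_i)/m^n$ fails to converge for some line bundle $L_i$ on $Y'$.
\end{coro}
\begin{proof}
Put $W=X\times(\bP^1)^{n-3}$. For $0\le j\le n-3$, let $M_j$ be the exterior
product of $\cO(1,-1)$ with $j$ copies of $\cO(-1)$ and $n-3-j$ copies of
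$\cO(1)$. By the K\"unneth formula and Theorem~\ref{theo:flag}, the profiles
of $M_j$ in degrees $j+1$ and $j+2$ are not constant. These degrees exhaust
the range $0<i<n$.

Since $W$ is rational, a transcendence basis of the function field of $Y$
defines a dominant generically finite map $Y\dashrightarrow W$. Let $Y'$ be
the closure of its graph. By Lemma~\ref{lemm:degree}, pulling back to $Y'$
multiplies each profile by the degree of $Y'\ra W$.
\end{proof}

\begin{coro}\label{coro:canonical}
There is a smooth projective threefold $Y$ such that $h^1(Y,mK_Y)/m^3$ does
not converge. There is also a smooth projective threefold $Y'$ with trivial
canonical bundle, and a line bundle $L$, such that $h^1(Y',mL)/m^3$ does not
converge.
\end{coro}
\begin{proof}
Let $B=\cO(b_1,b_2)$ with $b_1,b_2\ge 1$, and let $z$ be the tautological
section on the total space of $B$. Consider the hypersurface
$$z^2+\alpha z+\beta=0,\qquad\alpha\in H^0(X,B),\quad\beta\in H^0(X,B^2).$$
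The sections $\alpha z+\beta$ generate the $1$-jets at each point of the total
space. Being singular at a given point thus imposes five independent affine
conditions on $(\alpha,\beta)$. The total space has dimension four, so the
general hypersurface is smooth. It is a double cover of $X$, connected because
$H^0(X,B^{-1})=0$, and its canonical bundle is the pullback of
$\cO(b_1-2,b_2-2)$. Take $(b_1,b_2)=(3,1)$ for $Y$ and $(2,2)$ for $Y'$, and
apply Lemma~\ref{lemm:degree} to $\cO(1,-1)$.
\end{proof}

\section{Prescribing the oscillation}
\label{sect:dense}

We now show that, up to scaling and uniform approximation,
Theorem~\ref{theo:profile} is the only constraint on the leading term.

\begin{theo}\label{theo:dense}
Let $g:\bR/\bZ\ra\bR_{\ge 0}$ be continuous and let $\epsilon>0$. There exist
a smooth projective rational fivefold $Y$, a line bundle $M$ on $Y$, and a
constant $\kappa>0$ such that
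$$\left|\kappa\,\frac{h^3(Y,mM)}{m^5}-g(\log_pm)\right|<\epsilon$$
for all sufficiently large $m$.
\end{theo}

We approximate $g$ by translates of a single profile, and then realize their
sum on a surface bundle over $X$.

\begin{lemm}\label{lemm:translates}
There exist a line bundle $L=\cO(u,-v)$ on $X$ with $u,v>0$, distinct positive
integers $c_1,\ldots,c_r$ with $r\ge 3$, positive integers $n_1,\ldots,n_r$,
and $\kappa_0>0$, such that the profile $\varphi_0$ of $L$ in degree two
satisfies
$$\Big|\,\kappa_0\sum_{j=1}^r\tfrac12n_j^2c_j^3\,\varphi_0(s+\log_pc_j)
-g(s)\Big|<\frac{\epsilon}{2}\qquad\text{for all }s.$$
\end{lemm}
\begin{proof}
Take $u/v$ slightly less than $2$. By Corollary~\ref{coro:bump}, $\varphi_0$
is nonzero and supported in an arbitrarily short arc. Let $s_0$ be a point of
this arc. By uniform continuity of $g$, the function
$$s\mapsto\Big(\int\varphi_0\Big)^{-1}
\int_{\bR/\bZ}g(s_0-\tau)\,\varphi_0(s+\tau)\,d\tau$$
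is uniformly as close to $g$ as we like. With $L$ now fixed, approximate the
integral uniformly in $s$ by a Riemann sum
$$\sum_{j=1}^r\gamma_j\,\varphi_0(s+\tau_j),\qquad\gamma_j\ge 0,\quad r\ge 3.$$
The numbers $\log_pc$, for positive integers $c$, are dense in $\bR/\bZ$. After
a small change we may therefore assume $\tau_j=\log_pc_j$ with the $c_j$
distinct. Finally, for $\kappa_0$ small, each $\gamma_j$ is arbitrarily close
to $\frac12\kappa_0n_j^2c_j^3$ for some positive integer $n_j$.
\end{proof}

Let $S_0$ be a smooth projective toric surface whose fan refines the normal
fan of the polygon with vertices $(c_j,c_j^2)$. The polygon defines a globally
generated equivariant line bundle $D_0$ on $S_0$. Its nonnegative multiples
have no higher cohomology \cite[Section~3.5]{Ful}. Let $\bG_m$ be the subgroup
of the torus that acts on each monomial section with weight equal to the first
coordinate of the exponent. For each $j$ choose a torus-fixed point $z_j$ at
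which the section corresponding to $(c_j,c_j^2)$ is nonzero. Then $\bG_m$ acts
on the fiber of $D_0$ at $z_j$ with weight $c_j$.

Let $\sigma:S\ra S_0$ be the blow-up of $z_1,\ldots,z_r$, with exceptional
curves $E_1,\ldots,E_r$. For a power $q$ of $p$, consider the equivariant
divisor
$$D=q\,\sigma^*D_0+\sum_jn_jE_j.$$

\begin{lemm}\label{lemm:weights}
For $m\ge 1$ we have $H^2(S,mD)=0$, and the weights of $\bG_m$ on $H^0(S,mD)$
are positive. Furthermore, $H^1(S,mD)$ is a direct sum of representations
$U_1,\ldots,U_r$ such that
\begin{itemize}
\item $\dim U_j=\binom{mn_j}{2}$;
\item each weight $w$ of $U_j$ satisfies $|w-qmc_j|\le Cm$, where $C$ is
independent of $q$ and $m$.
\end{itemize}
\end{lemm}
\begin{proof}
The subsheaf $\cO_S(mq\,\sigma^*D_0)\subset\cO_S(mD)$ has no higher
cohomology, and its sections have positive weights. The quotient is a direct
sum of sheaves supported on the curves $E_j$. The summand on $E_j$ has an
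equivariant filtration with graded pieces
$$\cO_{E_j}(lE_j)\otimes(D_0|_{z_j})^{\otimes mq},\qquad 1\le l\le mn_j.$$
Here $\cO_{E_j}(lE_j)\simeq\cO_{\bP^1}(-l)$ has no sections, and its $H^1$ has
dimension $l-1$. The weights of this $H^1$ are bounded in absolute value by
$l$ times the largest absolute value of a weight of $T_{z_j}S_0$. All the
assertions follow from the long exact sequences in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dense}]
Let $\mathcal{P}\ra X$ be the $\bG_m$-torsor for which the character of weight
$w$ induces the line bundle $wL$. Form the associated bundle
$$\rho:Y=\mathcal{P}\times^{\bG_m}S\ra X$$
and let $M$ be the line bundle induced by $D$. The fibration is Zariski
locally trivial, so $Y$ is a smooth rational fivefold. It is projective
because $S$ carries an equivariant ample line bundle. Writing a subscript for
weight spaces, we have
$$R^b\rho_*\cO_Y(mM)=\bigoplus_wH^b(S,mD)_w\otimes\cO_X(wL).$$

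Take $q>C$. By Lemma~\ref{lemm:weights} only $b=0,1$ occur, and all the
weights are positive. Since $H^3(X,wL)=0$ for $w>0$, the Leray spectral
sequence gives
$$h^3(Y,mM)=h^2(X,R^1\rho_*\cO_Y(mM))
=\sum_{j}\sum_w\dim(U_j)_w\cdot h^2(X,wL).$$
If $w$ is a weight of $U_j$, then Lemma~\ref{lemm:bound} and
Theorem~\ref{theo:profile} show that
$$h^2(X,wL)=(qmc_j)^3\,\varphi_0(\log_pm+\log_pc_j)+O(q^2m^3).$$
We have used that $\log_pq$ is an integer. The implied constant is independent
of $q$ and $m$. Summing over $w$ and $j$, we obtain
$$\frac{h^3(Y,mM)}{q^3m^5}
=\sum_j\tfrac12n_j^2c_j^3\,\varphi_0(\log_pm+\log_pc_j)
+O\Big(\frac1q+\frac1m\Big).$$
Fix $q$ large, set $\kappa=\kappa_0q^{-3}$, and apply
Lemma~\ref{lemm:translates}.
\end{proof}

\section{Big divisors on symplectic fourfolds}
\label{sect:symplectic}

Let $F$ be a smooth projective fourfold and $P\simeq\bP^2$ a plane in $F$ with
normal bundle $\Omega^1_P$. Any Lagrangian plane in a symplectic fourfold has
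this normal bundle; such planes are the centers of Mukai's elementary
transformations \cite{Muk}. Let $\cI$ be the ideal sheaf of $P$, so that
$$\cI^d/\cI^{d+1}\simeq\Sym^dT_P=(\Sym^d\cQ)(d).$$
The exceptional divisor $E$ of the blow-up $\sigma:\tilde F\ra F$ along $P$ is
the flag threefold $X$, and $\cO_E(-E)=\cO(1,1)$.

We first check, by the usual obstruction argument (cf.~\cite{Gra}), that the
infinitesimal neighborhoods of $P$ split in every characteristic.

\begin{lemm}\label{lemm:split}
Let $M$ be a line bundle on $F$ with $M|_P\simeq\cO(-s)$. For all $i$ and all
$j\ge 1$,
$$h^i(F,M\otimes\cO_F/\cI^j)=\sum_{d=0}^{j-1}h^i(X,\cO(d,d-s)).$$
\end{lemm}
\begin{proof}
Let $\cA=\bigoplus_{d<j}\Sym^dT_P$, viewed as a quotient of the symmetric
algebra. Since $P$ and $F$ are smooth, there are locally on $P$ algebra
isomorphisms $\cA\simeq\cO_F/\cI^j$ inducing the identity on the associated
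graded algebras. They form a torsor under $G_1$, where $G_d$ is the sheaf of
automorphisms $\gamma$ of $\cA$, over the base field, such that $\gamma-1$
raises the filtration by at least $d$.

The quotient $G_d/G_{d+1}$ is the sheaf of derivations of $\cA$ of degree $d$;
each derivation lifts locally to an automorphism, as one sees in \'etale
coordinates. For $1\le d<j$ this sheaf is an extension of
$$T_P\otimes\Sym^dT_P=(\cQ\otimes\Sym^d\c Q)(d+1)$$
by
$$\Omega^1_P\otimes\Sym^{d+1}T_P=(\cQ\otimes\Sym^{d+1}\cQ)(d-1),$$
where the latter is omitted when $d=j-1$. Both bundles have vanishing $H^1$,
by (\ref{eqn:kempf}) and the exact sequences
$$0\ra(\Sym^{a-1}\cQ)(1)\ra\cQ\otimes\Sym^a\cQ\ra\Sym^{a+1}\cQ\ra 0.$$
So the torsor reduces successively to $G_2,G_3,\ldots,G_j=1$, and
$\cA\simeq\cO_F/\cI^j$ globally.

Likewise, since $H^1(P,\Sym^dT_P)=0$ for all $d$, a line bundle on this
thickening is determined by its restriction to $P$. Thus
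$M\otimes\cO_F/\cI^j\simeq\cA(-s)$.
\end{proof}

\begin{theo}\label{theo:symplectic}
Suppose there is a morphism $\pi:F\ra\bar F$ to a projective variety which
contracts $P$ to a point and is an isomorphism elsewhere. Then there is a big
divisor $L$ on $F$, with $L|_P\simeq\cO(-e)$ for some $e>0$, such that
$$\liminf_{m\ra\infty}\frac{h^2(F,mL)}{m^4}=\frac{e^4}{64},\qquad
\limsup_{m\ra\infty}\frac{h^2(F,mL)}{m^4}\ge\frac{82}{81}\cdot\frac{e^4}{64}.$$
\end{theo}
\begin{proof}
Let $H$ be ample on $F$, with $H|_P\simeq\cO(e)$. The divisor
$-\sigma^*H-2eE$ restricts to $\cO(2e,e)$ on $E$, so it is ample relative to
$\bar F$. Choose $A$ on $\bar F$ so ample that, with $L=\pi^*A-H$, the divisor
$\sigma^*L-2eE$ is ample. Then $L$ is big. For $i>0$ and $m\gg 0$, Serre
vanishing gives
$$H^i(F,\cI^{2em}(mL))=H^i(\tilde F,m(\sigma^*L-2eE))=0.$$
Lemma~\ref{lemm:split} and (\ref{eqn:kempf}) now imply that
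$h^2(F,mL)=\Lambda(em)$ for $m\gg 0$, where
$$\Lambda(s)=\sum_{d=0}^{s-1}h^2(X,\cO(d,d-s)).$$
By Lemma~\ref{lemm:bound} we have $\Lambda(s+1)-\Lambda(s)=O(s^3)$. So it
suffices to study $\Lambda(s)/s^4$ as $s$ runs over all positive integers.

The bundles in this sum have $h^0=h^3=0$, and hence $h^2\ge\chi$. Keeping only
the terms with $d\le s/2-1$, we get $\Lambda(s)\ge\Lambda_0(s)$, where
\begin{align*}
\Lambda_0(s)&=\sum_{0\le d\le s/2-1}\tfrac12(d+1)(s-d-1)(s-2d-2)\\
&=\frac{s^4}{2}\int_0^{1/2}x(1-x)(1-2x)\,dx+O(s^3)=\frac{s^4}{64}+O(s^3).
\end{align*}

Take $s=2q$ and apply Proposition~\ref{prop:vanish} with $N=q$. The terms with
$d\ge q-1$ vanish. Those with $d\le q-1$ have $h^1=0$, so that $h^2=\chi$.
Thus $\Lambda(2q)=\Lambda_0(2q)$, which determines the lower limit.

Now take $s=3q$. For $3q/2\le d\le 2q-2$, Proposition~\ref{prop:nonvanish}
gives
$$h^2(X,\cO(d,d-3q))\ge(2q-1-d)^3.$$
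None of these terms was used in $\Lambda_0(3q)$, and together they contribute
at least $q^4/64+O(q^3)$. Therefore
$$\Lambda(3q)\ge\frac{81q^4+q^4}{64}+O(q^3)
=\frac{82}{81}\cdot\frac{(3q)^4}{64}+O(q^3).\qedhere$$
\end{proof}

\begin{rema}[Varieties of lines]
The variety of lines on a general complex cubic fourfold containing a cubic
scroll is symplectic, and it admits a small contraction of a Lagrangian plane
\cite[Section~7]{HT}. Spread out the cubic and the contraction over a finitely
generated ring, and pass to a general closed fiber. For all but finitely many
$p$, this yields a smooth cubic fourfold in characteristic $p$ whose variety
of lines satisfies the hypotheses of Theorem~\ref{theo:symplectic}.
\end{rema}

\end{document}
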